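\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\wl}{\dim_{\mathrm{WL}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gnu}{gnu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{The Weisfeiler-Leman Dimension of a Random Finite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the Weisfeiler-Leman (WL) dimension is distributed over the isomorphism types of finite groups. In the worst case this dimension is now known to be logarithmic in the group order.

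We show that the $3$-dimensional WL algorithm identifies almost all finite groups. This is an analogue for groups of the theorem of Babai, Erd\H{o}s and Selkow on graphs.

We also determine how frequent the exceptions are. Among the groups of order at most $n$, the proportion with WL-dimension greater than $k$ is $2^{-\Theta(k\log^2 n)}$. This holds for all $k$ from an absolute constant up to a constant multiple of $\log n$, so it covers the range between the typical case and the worst case. The proof combines a stability version of the Higman-Sims enumeration with an analysis of WL on random central twists of a group.
\end{abstract}

\section{Introduction}
Classifications of finite groups by computer depend on isomorphism invariants. Candidate groups are first sorted by cheap data, and a full isomorphism test is needed only for groups that remain tied. One would like to know how much an invariant of given complexity can achieve.

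Brachter and Schweitzer~\cite{BS20,BS22} made this question precise by means of the $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL), which evaluates all invariants expressible in counting logic with $k+1$ variables. They showed that small values of $k$ account for the center, the derived series, the radicals, the socle and the composition factors. They also asked whether some fixed $k$ gives a complete invariant. Writing $\wl(G)$ for the least $k$ such that $k$-WL distinguishes $G$ from all other groups, the question is whether $\wl(G)$ is bounded.

The answer is negative. There are groups of order $n$ whose dimension is $\Omega(\log n)$~\cite{CL26,SRG26}, which matches the trivial upper bound. These examples are carefully constructed, and they do not tell us whether high dimension is the rule or the exception. For graphs, the lower bound of Cai, F\"urer and Immerman~\cite{CFI92} is complemented by the theorem of Babai, Erd\H{o}s and Selkow~\cite{BES80} that color refinement identifies almost all graphs. Here we provide such a complement for groups.

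\paragraph{Contribution}
Groups are always counted up to isomorphism, and $k$-WL refers to Version~II of~\cite{BS20,BS22}. Passing to Version~I increases dimensions by at most one. Our first result says that the question of Brachter and Schweitzer has a positive answer for almost all groups.

\begin{thm}\label{thm:three}
The proportion of groups of order at most $n$ that are identified by $3$-WL tends to~$1$ as $n\to\infty$.
\end{thm}

Thus a random group is distinguished from \emph{every} other group, already in the first dimension in which the initial coloring contains the relation $xy=z$.

Our second and main result determines the tail of the distribution up to constant factors in the exponent. Let $\pi(n,k)$ be the proportion of groups $G$ of order at most $n$ with $\wl(G)>k$.

\begin{thm}\label{thm:tail}
There are constants $c,C>0$ such that for all $n$ and all integers $k$ with $C\leq k\leq c\log n$,
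\[
2^{-Ck\log^2 n}\leq \pi(n,k)\leq 2^{-ck\log^2 n}.
\]
The upper bound holds for all $k\geq C$.
\end{thm}

In other words, the theorem quantifies the trade-off between the complexity of an invariant and the share of groups on which it must fail. Together the two theorems show that the mean dimension is at most $3+o(1)$. There is a corresponding statement for each prime.

\begin{thm}\label{thm:ptail}
There are constants $c,C>0$ such that for all primes $p$, all $m$ and all $k\geq C$, the proportion of groups of order $p^m$ with dimension greater than $k$ is at most $p^{-ckm^2}$. For odd $p$ there are $c_p,C_p>0$ such that it is at least $p^{-C_pkm^2}$ whenever $3\leq k\leq c_pm$.
\end{thm}

The lower bounds in the last two theorems follow quickly from the examples of Chen and Li~\cite{CL26}. The work lies in the upper bounds.

\paragraph{Techniques}
A typical group is governed by its commutator map $V\times V\to W$ between two vector spaces. Known average case algorithms guess a few linear functionals on $W$ and then solve linear equations for an unknown matrix~\cite{LQ17,BGLQW19}. Neither step is directly available to WL. It can only name group elements, and unsolvable matrix equations are precisely what it fails to recognize in~\cite{CL26}. We show that suitably degenerate group elements define functionals on $W$, and that these yield definable maps which generate new elements one at a time. For Theorem~\ref{thm:three} a single element suffices (Lemma~\ref{lem:good}). The reduction to commutator maps uses the recent theorem that almost all finite groups are $2$-groups of class two~\cite{SX26,LQ26}.

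For Theorem~\ref{thm:tail} this reduction is not available. Direct products with a fixed small group already make up a proportion $2^{-O(\log^2 n)}$ of all groups, so groups of higher class and non-nilpotent groups cannot be discarded. Instead we show that a $p$-group pays a factor $p^{-\Omega(m^2)}$ for each step by which its Frattini subgroup differs from a central elementary abelian group (Theorem~\ref{thm:stability}). We then randomize the remaining groups by twisting their multiplication with a central cocycle. The properties of a twist that we need can be verified with the required, very small, error probability.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:wl} reduces identification to definability. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, after the counting arguments of Section~\ref{sec:count}. Section~\ref{sec:twists} analyzes central twists, and Section~\ref{sec:tail} derives Theorems~\ref{thm:tail} and~\ref{thm:ptail}.

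\paragraph{Further related work}
The closest earlier results are the average case algorithms of Li and Qiao~\cite{LQ17} and of Brooksbank, Grochow, Li, Qiao and Wilson~\cite{BGLQW19} for random alternating maps. We take from them the idea that a bounded number of random forms is already rigid. Their algorithms give no bound on the WL-dimension. The same is true of the polynomial time isomorphism test for all groups by Qiao and Zhang~\cite{QZ26}. Bounded dimension is known for several structured classes~\cite{BS22,GL21}. Dietrich and Wilson~\cite{DW21} solve group isomorphism in nearly linear time for almost all \emph{orders}, but those orders carry a vanishing share of all groups.

Regarding enumeration, Section~\ref{sec:sims} follows the method of Sims~\cite{Sims65}, as refined by Newman and Seeley (see~\cite{BNV07}). Sims's conjecture on the error term and the concentration on class two were proved by Su and Xia~\cite{SX26} and by Li and Qiao~\cite{LQ26}. Section~\ref{sec:count} recovers their $O(m^2)$ error term along the way, and we make no claim to it. We include proofs because we need a penalty that is linear in $k$.

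\section{Preliminaries}\label{sec:prelim}

\paragraph{Groups}
All groups other than free groups are finite. We write $[x,y]=xyx^{-1}y^{-1}$, $d(G)$ for the minimal number of generators, and $\gamma_i(G)$ for the lower central series. For a $p$-group $G$ we put
\[
\ell(G):=\log_p|G|,\qquad V(G):=G/\Phi(G),\qquad N(G):=\{z\in Z(G)\cap\Phi(G)\mid z^p=1\}.
\]
Elementary abelian groups are regarded as vector spaces over $\F_p$. The \emph{breadth} of $x\in G$ is $\log_p|G:C_G(x)|$. The largest normal $p$-subgroup of an arbitrary group $G$ is $O_p(G)$.

\paragraph{Linear Algebra}
The space $\F_p^u$ has at most $4p^{d(u-d)}$ subspaces of dimension $d$. A random $d\times d'$ matrix has rank at most $\rho$ with probability at most
\begin{equation}\label{eq:rank}
p^{\rho(d+d')-dd'},
\end{equation}
as one sees by factoring it. The \emph{corank} of an alternating form is the dimension of its radical. For $j\leq\min\{3,d\}$ with $j\equiv d \pmod 2$, a random alternating form on $\F_2^d$ has corank $j$ with probability bounded below by a positive constant~\cite{Mac69}. Random objects are uniformly distributed unless stated otherwise.

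\paragraph{Counting}
Logarithms are binary, and $\gnu(n)$ is the number of groups of order $n$. Implied constants are absolute, and $\eps:=1/1000$ throughout. We use the following results.

\begin{thm}\label{thm:quoted}\mbox{}
\begin{enumerate}
\item \textup{(Higman~\cite{Hig60})} $\gnu(p^m)\geq p^{\frac{2}{27}m^2(m-6)}$.
\item \textup{(Pyber~\cite{Pyb93})} The number of groups of order $n$ with prescribed isomorphism types of Sylow subgroups is at most $2^{O(\log^2n)}$.
\item \textup{(Su and Xia~\cite{SX26}, see also~\cite{LQ26})} As $n\to\infty$, almost all groups of order at most $n$ have order $2^{\lfloor\log n\rfloor}$ and a central elementary abelian Frattini subgroup.
\item \textup{(Zenkov~\cite{Zen21})} In every group $G$, some three Sylow $p$-subgroups intersect in $O_p(G)$.
\end{enumerate}
\end{thm}

\begin{dfn}
A family of groups of order $p^m$ is \textbf{$k$-rare} if it has at most $p^{\frac{2}{27}m^3-\Omega(km^2)+O(m^2)}$ members. For groups of order at most $n$ we use the same term with $p=2$ and $m=\lfloor\log n\rfloor$.
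\end{dfn}

By Higman's bound, a $k$-rare family makes up a proportion $p^{-\Omega(km^2)}$ of all groups once $k$ exceeds an absolute constant. Since $\gnu(p^m)\leq p^{m^3}$, we may always assume that $m$ is large.

\section{WL-Refinement \& Definability}\label{sec:wl}

For $k\geq2$, the algorithm $k$-WL initially colors $\bar g\in G^k$ by the isomorphism type of $\langle\bar g\rangle$ with its ordered generators. A round replaces the color $\chi(\bar g)$ by the pair consisting of $\chi(\bar g)$ and the multiset
\[
\{\!\{(\chi(\bar g_{1\leftarrow x}),\dots,\chi(\bar g_{k\leftarrow x}))\mid x\in G\}\!\},
\]
where $\bar g_{j\leftarrow x}$ has $x$ in position $j$. We write $G\equiv_kH$ if the multisets of colors of $G$ and $H$ agree in every round. The algorithm \textbf{identifies} $G$ if $G\equiv_kH$ implies $G\cong H$. Clearly $\wl(G)\leq\max\{2,d(G)\}$.

By a \emph{formula} we mean a first order formula whose atoms are equations between group words. The following is standard~\cite{CFI92,BS20}.

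\begin{lem}\label{lem:logic}
If $G\equiv_kH$, then $G$ and $H$ satisfy the same sentences with $k+1$ variables in which every equation involves at most $k$ variables.
\end{lem}
\begin{proof}
By induction, the truth of such a formula with at most $k$ free variables at $\bar g$ is determined by the color of $\bar g$ after sufficiently many rounds. For equations this holds initially. In a formula $\exists x\,\varphi$, the formula $\varphi$ is a Boolean combination of formulas with at most $k$ free variables each. Its truth at $(\bar g,x)$ is therefore determined by the colors of $\bar g$ and of the tuples $\bar g_{j\leftarrow x}$.
\end{proof}

\begin{dfn}
Let $\Pi$ be a tuple of elements of $G$, called \textbf{parameters}, and let $a\geq3$. A relation on $G$ is \textbf{$(\Pi,a)$-definable} if it is defined by a formula with one unquantified variable for each parameter and $a$ further variables, in which every equation involves at most three variables. An element is definable if the corresponding singleton is.
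\end{dfn}

The formula may depend on $G$ and may be arbitrarily long. Variables can be reused. Hence a first order operation with boundedly many variables can be applied to definable relations any number of times while $a$ stays bounded. Already with $a=3$ we can form products, commutators and centralizers of definable sets, and thus also the subgroups they generate. In particular the definable elements form a subgroup. A subset of a quotient is called definable if its preimage is.

\begin{lem}\label{lem:identify}
Let $p$ be a prime and let $M\leq G$ contain $Z(G)$, $G'$ and all $p$-th powers. Let $S\subseteq G$ satisfy $C_G(S)=Z(G)$. If every element of $M$ and every coset $yZ(G)$ with $y\in S$ is $(\Pi,a)$-definable, then $\wl(G)\leq\max\{3,|\Pi|+a-1\}$.
\end{lem}
\begin{proof}
Every coset $xZ(G)$ is definable, since it consists of the elements $x'$ with $[x',y]=[x,y]$ for all $y\in S$. Let $x_1,\dots,x_j$ lift a basis of $G/M$. Then $G$ has a presentation on the generators $x_i$ and $g\in M$ with relations of the forms
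\[
gg'=g'',\qquad x_igx_i^{-1}=g',\qquad [x_i,x_l]=g,\qquad x_i^p=g.
\]
To $g\in M$ attach a formula defining it. To $x_i$ attach a formula defining $\{x\in x_iZ(G)\mid x^p=x_i^p\}$. All these formulas have solutions, and those of distinct elements of $M$ have no common solution. Moreover, each relation holds for all solutions of the at most three formulas concerned.

The existence of parameters with these properties is a sentence with $|\Pi|+a$ variables. Suppose that $G\equiv_kH$ for $k=\max\{3,|\Pi|+a-1\}$. By Lemma~\ref{lem:logic} the sentence holds in $H$, and choosing solutions gives a homomorphism $G\to H$ that is injective on $M$. Its kernel meets $G'$ trivially, so it is central. It therefore lies in $M$ and is trivial. As $|G|=|H|$, the groups are isomorphic.
\end{proof}

\section{Stability in the Enumeration of $p$-Groups}\label{sec:count}

In this section we show that groups in which $N(G)$ has large index in $\Phi(G)$ are rare.

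\subsection{Sims Rank}\label{sec:sims}

For a $p$-group $G$ let $L(G)$ be the graded Lie algebra with components $L_i(G)=(\gamma_i(G)/\gamma_{i+1}(G))\otimes\F_p$. It is generated by $L_1(G)=V(G)$. The \textbf{Sims rank} of an alternating map $\beta:V\times V\to W$ whose values span $W$ is the least dimension of a subspace $U$ with $\beta(U,U)=W$. Here $\beta(U,U)$ denotes the span of the values. The Sims rank of $G$ is that of the bracket $L_1\times L_1\to L_2$.

\begin{lem}[Sims]\label{lem:flag}
If $\beta$ has Sims rank $\sigma>0$, there are subspaces $U_1<\dots<U_\sigma$ with $\dim U_i=i$ such that the spaces $W_i:=\beta(U_i,U_i)$ increase strictly and $W_\sigma=W$. In particular $\sigma\leq\dim W+1$.
\end{lem}
\begin{proof}
We may assume $\dim V=\sigma$. Start with a pair on which $\beta$ is non-zero, and suppose that $U_1,\dots,U_i$ are constructed with $W_i\neq W$. If $\beta(U_i,v)\not\leq W_i$ for some $v$, adjoin $v$.

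Otherwise choose $v,v'$ with $\beta(v,v')\notin W_i$. Write $U_i=U_{i-1}+\langle x\rangle$ and choose $u\in U_{i-1}$ with $\beta(u,x)\notin W_{i-1}$. Some $x'\in\{v,v+x\}$ satisfies $\beta(u,x')\notin W_{i-1}$. Replace $U_i$ by $U_{i-1}+\langle x'\rangle$. Its values span a space that lies in the old $W_i$ and strictly contains $W_{i-1}$. Since $\beta(x',v')$ is outside the old $W_i$, we can now adjoin $v'$. By minimality of $\sigma$ the process ends at $V$.
\end{proof}

\begin{lem}\label{lem:relations}
Let $G$ be a $p$-group with $d(G)=r$ and Sims rank $\sigma$.
\begin{enumerate}
\item $\dim H^2(G,\F_p)\leq r^2/2+\sigma\,\ell(G')-\sigma^2/2+O(r)$.
\item If the image $U$ of $H\leq G$ in $V(G)$ satisfies $[U,U]=L_2(G)$, then $H'=G'$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $G=F/R$ with $F$ free of rank $r$, and let $E=F/[R,F]R^p$. The image $\bar R$ of $R$ in the $p$-group $E$ is central and elementary abelian, and it is dual to $H^2(G,\F_p)$. Intersecting it with the lower central series gives $\dim\bar R\leq\sum_i\dim L_i$, where $L_i:=L_i(E)$. The surjection $L(E)\to L(G)$ has central kernel and is bijective in degree one. We have $\dim L_1+\dim L_2\leq r+\binom r2$.

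Let $U\leq L_1$ satisfy $[U,U]=L_2(G)$ in $L(G)$. We claim that $L_{i+1}=[L_i,U]$ for $i\geq2$. By assumption or by induction, $L_i$ is spanned modulo the center by elements $[x,u]$ with $u\in U$, where $x\in U$ if $i=2$. For $v\in L_1$,
\[
[[x,u],v]=[[x,v],u]+[x,[u,v]].
\]
The first term lies in $[L_i,U]$, and so does the second if $i=2$. For $i>2$, write $[u,v]$ modulo the center as a sum of brackets from $U$ and apply the Jacobi identity again. This proves the claim. It implies $\gamma_i(G)=\gamma_i(H)\gamma_{i+1}(G)$ for all $i\geq 2$ in the situation of Part~2, and thus $H'=G'$.

For Part~1, the claim gives $\dim L_{i+1}\leq\sigma\dim L_i(G)$ for $i\geq2$. For $i=2$ we improve this using Lemma~\ref{lem:flag}. By the Jacobi identity $[W_{l-1},U_l]\leq[L_2,U_{l-1}]$. So $[L_2,U_l]/[L_2,U_{l-1}]$ has dimension at most $\dim L_2(G)-l+2$. Summing over $l$ yields $\dim L_3\leq\sigma\dim L_2(G)-\sigma^2/2+2\sigma$. Finally, $\sum_{i\geq2}\dim L_i(G)\leq\ell(G')$.
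\end{proof}

\begin{lem}\label{lem:sims}
The number of groups $G$ of order $p^m$ with $d(G)=r$, $\ell(G')=g$ and Sims rank $\sigma$ is at most $p^{E+O(m^2+\sigma^{1/3}m^{7/3})}$, where $E=\frac12(g-\sigma)(r^2+\sigma g)$.
\end{lem}
\begin{proof}
The abelian case is trivial, so let $\sigma>0$ and fix $h=\dim L_2(G)\geq\sigma-1$. The group $G/\gamma_3(G)(G')^p$ is determined by the invariants of $G/G'$, by $r$ power relations, and by the bracket $\beta:L_1\times L_1\to L_2$. The first two items allow $p^{O(m^2)}$ choices.

To count the maps $\beta$, split a basis of $L_1$ into $O(m/j)$ blocks of size at most $j:=\lceil(\sigma m)^{1/3}\rceil$. Let $U$ be spanned by two blocks. Applying Lemma~\ref{lem:flag} modulo $\beta(U,U)$ shows that $\beta(U,U)$ has codimension at least $\sigma-2j-1$. For each pair of blocks, choose a subspace of codimension $\max\{0,\sigma-2j-1\}$ that contains it. This can be done in at most $p^{\sigma m}$ ways per pair. Then choose the values of $\beta$ on the basis. The resulting exponent is
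\[
(h-\sigma)r^2/2+O(jm^2+\sigma m^3/j^2)=(h-\sigma)r^2/2+O(\sigma^{1/3}m^{7/3}).
\]

We reach $G$ by $g-h$ central extensions by $\F_p$, none of which changes $r$ or $\sigma$. By Lemma~\ref{lem:relations} these contribute the exponent
\[
\sum_{i=h}^{g-1}\Bigl(\frac{r^2}{2}+\sigma i-\frac{\sigma^2}{2}+O(m)\Bigr)
=(g-h)\frac{r^2}{2}+\frac\sigma2\bigl(g(g-\sigma)-h(h-\sigma)\bigr)+O(m^2).
\]
The claim follows since $h-\sigma\geq-1$.
\end{proof}

\begin{cor}\label{cor:sims}
There is a constant $C_0$ such that, for $k\geq C_0\sqrt m$, the groups of order $p^m$ with Sims rank at least $k$ are $k$-rare.
\end{cor}
\begin{proof}
We show $E\leq\frac2{27}m^3-\sigma m^2/500$. We may assume $g\geq\sigma$, and then $g=m-r$ by monotonicity. With $x=r/m$ and $u=\sigma/m\leq x$ we have
\[
E/m^3=\tfrac12(1-x-u)\bigl(u+x(x-u)\bigr).
\]
For $x\leq\frac12$ this is at most $\frac14(1-x-u)(x+u)\leq\frac1{16}$. For $x\geq\frac12$ it is at most $\frac12x^2(1-x)-u(x-\frac12)$. The latter is at most $\frac9{125}$ if $x\leq\frac35$, and at most $\frac2{27}-\frac u{10}$ otherwise. Each of these bounds is at most $\frac2{27}-\frac u{500}$.

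For $\sigma\geq C_0\sqrt m$ we have $\sigma^{1/3}m^{7/3}\leq C_0^{-2/3}\sigma m^2$, so the error term is absorbed if $C_0$ is large.
\end{proof}

\subsection{The Central Part of the Frattini Subgroup}

When a subgroup with few generators contains $\Phi(G)$, the action on this subgroup determines most commutators up to central elements. This gives the saving we need.

\begin{lem}\label{lem:central}
Consider groups $G$ of order $p^m$ with a minimal generating set $x_1,\dots,x_r$ such that $H=\langle x_1,\dots,x_\tau\rangle$ satisfies $H'=G'$ and $\Phi(G)\leq H$. Let $C=H'\cap Z(H)$. Put $D=\{z\in C\mid z^p=1\}$ if $C\leq Z(G)$, and $D=C$ otherwise. The number of such groups with $\ell(G')=g$ and $\ell(G'/D)=t$ is at most
\[
p^{\,gr^2/2-t((r-\tau)^2/2-\tau g)+O(m^2)}.
\]
\end{lem}
\begin{proof}
We treat the two cases in the definition of $D$ separately, and first count the groups $H$. By Lemma~\ref{lem:relations}, every quotient $\bar H$ of $H/C$ satisfies $\dim H^2(\bar H,\F_p)\leq\rho:=\tau^2/2+\tau t+O(m)$. We obtain $H/C$ from the abelian group $H/H'$ by $\ell(H'/C)$ central extensions by $\F_p$. Then $H$ is a central extension of $H/C$ by $C$, and $|H^2(H/C,C)|\leq p^{\rho\ell(C)}$. So $H$ with its generators can be chosen in at most $p^{g\rho+O(m^2)}$ ways.

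For $i>\tau$, the group $G_i=\langle x_1,\dots,x_i\rangle$ contains $G_{i-1}$ with index $p$. It is determined by $G_{i-1}$, the element $x_i^p\in H$ and the commutators $[x_i,x_j]\in H'$ for $j<i$. Each commutator with $j\leq\tau$ has at most $p^g$ possible values. These determine the automorphism $\alpha$ that $x_i$ induces on $H$.

Now let $\tau<j<i$ and $z=[x_i,x_j]$. For all $h\in H$ we have
\[
\alpha(x_jhx_j^{-1})=z\,x_j\alpha(h)x_j^{-1}z^{-1}.
\]
This determines the action of $z$ on $H$, and hence $z$ modulo $C$. If $C\leq Z(G)$, the equation $(zx_j)^p=\alpha(x_j^p)$ further determines $z$ modulo $D$. In both cases at most $p^{g-t}$ values remain. The total exponent is
\[
g(\tau^2/2+\tau t)+g\tau(r-\tau)+(g-t)(r-\tau)^2/2+O(m^2),
\]
which equals the stated one.
\end{proof}

\begin{thm}\label{thm:stability}
There is a constant $0<\delta\leq\eps$ such that for $1\leq k\leq\delta m$ all groups $G$ of order $p^m$ outside a $k$-rare family satisfy
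\begin{equation}\label{eq:balanced}
|d(G)-2m/3|\leq\eps m,\qquad \ell(\Phi(G)/G')\leq k,\qquad \ell(\Phi(G)/N(G))\leq k.
\end{equation}
Moreover $\gnu(p^m)\leq p^{\frac2{27}m^3+O(m^2)}$.
\end{thm}
\begin{proof}
Let $r,g,\sigma$ be as before and put $e=\ell(\Phi(G)/G')=m-r-g$. On the triangle $x,y\geq0$, $x+y\leq1$, the function $x^2y/2$ attains its maximum $2/27$ only at $(2/3,1/3)$. So there is $0<\delta\leq\eps$ such that $gr^2/2\leq(\frac2{27}-2\delta)m^3$ whenever $|r-2m/3|>\eps m$ or $e>\eps m$. By Corollary~\ref{cor:sims} we may assume $\sigma\leq\delta m$. The exponent in Lemma~\ref{lem:sims} is then at most $gr^2/2+\delta m^3$. Hence we may also assume $|r-2m/3|\leq\eps m$ and $e\leq\eps m$.

Let $A=G/G'$. Choose $U\leq V(G)$ of dimension at most $\sigma+e$ such that $[U,U]=L_2(G)$ and the $p$-th power map sends $U$ onto $A^p/A^{p^2}$. By Lemma~\ref{lem:relations}, lifts of a basis of $U$ generate a subgroup $H$ with $H'=G'$, and then $\Phi(G)\leq H$. As long as $C=C_{G'}(H)$ is not central in $G$, adjoin a generator that does not centralize it. After at most $k$ steps, either $C\leq Z(G)$ or $\ell(G'/C)\geq k$.

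We are now in the situation of Lemma~\ref{lem:central} with $\tau\leq3\eps m$. Here
\[
(r-\tau)^2/2-\tau g\geq m^2/5\qquad\text{and}\qquad gr^2/2\leq\tfrac2{27}m^3-em^2/5.
\]
So at most $p^{\frac2{27}m^3-(e+t)m^2/5+O(m^2)}$ groups have given values of $e$ and $t$. Summing over all values bounds $\gnu(p^m)$, and the groups with $e+t\geq k$ are $k$-rare. If $e+t<k$, then $C\leq Z(G)$. Thus $D\leq N(G)$ and \eqref{eq:balanced} holds.
\end{proof}

\section{The Typical Group}\label{sec:three}

\subsection{Quadratic Maps \& Isomorphism Types}

Let $V=\F_2^r$ and $W=\F_2^w$. We first show that a symmetry of an alternating map is expensive.

\begin{lem}\label{lem:fixed}
Let $m/4\leq r,w\leq m$, let $g\in\GL(V)$ and $h\in\GL(W)$, and put $j=\max\{\rk(g-1),\rk(h-1)\}$. The alternating maps $\omega:V\times V\to W$ with $h\omega(x,y)=\omega(gx,gy)$ for all $x,y$ form a subspace of codimension $\Omega(jm^2)$.
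\end{lem}
\begin{proof}
Say that $A\in\GL(\F_2^d)$, $d\geq3$, \emph{displaces} a subspace $U$ if $U\cap AU=0$. Let $U$ be maximal with this property and put $U_1=U\oplus AU$. By maximality, every vector lies in $U_1$, in $A^{-1}U_1$, or in the preimage of $U_1$ under $A-1$. If $U_1$ has codimension at least two, the first two spaces cover less than half of all vectors, so the third is the whole space. Hence either $\rk(A-1)\leq2\dim U$ or $d-1\leq2\dim U$. In both cases $\dim U\geq\rk(A-1)/3$.

If $j=\rk(h-1)$, then $h$ displaces a space $W_0$ of dimension at least $j/3$, and no non-zero map with values in $W_0$ is fixed. Otherwise $g$ displaces a space $U\leq V^*$ of dimension $e=\lceil j/4\rceil$. A fixed element of $(U\wedge V^*)\otimes W$ also lies in $(gU\wedge V^*)\otimes W$, and hence in $(U\wedge gU)\otimes W$. So the codimension is at least $we(r-2e)$.
\end{proof}

For the rest of this section let $r+w=m$ and $|r-2m/3|\leq\eps m$. All terms $o(1)$ refer to $m\to\infty$ and are uniform in $r$.

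A quadratic map $Q:V\to W$ has the polarization $B(x,x')=Q(x+x')+Q(x)+Q(x')$. It determines a central extension $G_Q$ of $V$ by $W$ in which squares are given by $Q$ and commutators by $B$. The groups of order $2^m$ with $d(G)=r$ and central elementary abelian Frattini subgroup correspond bijectively to the orbits of $\Gamma=\GL(V)\times\GL(W)$ on the maps $Q$ whose image spans $W$. If $Q$ is random and $e_1,\dots,e_r$ is any basis of $V$, then the values $Q(e_i)$ and $B(e_i,e_j)$, $i<j$, are independent and uniform.

\begin{lem}\label{lem:orbits}
If $G_Q$ has some property with probability $1-o(1)$, then so has a proportion $1-o(1)$ of these groups.
\end{lem}
\begin{proof}
Let $\mathcal Q$ be the set of all quadratic maps. Almost all of them span $W$, so there are at least $(1-o(1))|\mathcal Q|/|\Gamma|$ groups. At most $2^{4jm}$ elements of $\Gamma$ have a given value of $j$ in Lemma~\ref{lem:fixed}. Since $B$ is a random alternating map, the non-trivial elements of $\Gamma$ have $o(|\mathcal Q|)$ fixed points in total. By the orbit counting lemma, an invariant set of size $o(|\mathcal Q|)$ has $o(|\mathcal Q|/|\Gamma|)$ orbits.
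\end{proof}

\subsection{A Single Parameter}

We look for an element $y$ whose commutators form a hyperplane of $W$. This hyperplane defines a form on $V$, and the form allows us to invert the map $B(y,\cdot)$ definably.

\begin{dfn}
For $0\neq\lambda\in W^*$ let $q=\lambda Q$ and $b=\lambda B$, and let $R$ be the radical of $b$. The form $q$ is linear on $R$. Call $\lambda$ \textbf{admissible} if $\dim R\in\{2,3\}$ and $q|_R\neq0$. In this case choose a random $y\in R$ with $q(y)=1$ and put
\[
R_0=\ker q|_R,\qquad z_0=\sum_{v\in R_0}Q(v),\qquad X=\{x\in V\mid B(y,x)\in T\},
\]
where $T=0$ if $m$ is even and $T=\langle z_0\rangle$ if $m$ is odd. Call $\lambda$ \textbf{good} if it is admissible and $b$ has corank at most one on $X/\langle y\rangle$.
\end{dfn}

Note that $z_0=Q(v)$ if $R_0=\langle v\rangle$, and $z_0=B(v,v')$ if $R_0$ has the basis $v,v'$. The only purpose of $T$ is to adjust the parity of $\dim X$.

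\begin{lem}\label{lem:good}
For fixed $\lambda$, the probability that $\lambda$ is good and $3$-WL does not identify $G_Q$ is $o(1)$.
\end{lem}
\begin{proof}
Extend $\lambda$ to a system of coordinates on $W$. Reveal $q$, assume that $\lambda$ is admissible, and choose $y$. The other $w-1$ coordinates of $Q$ are still random. Next reveal $B(y,\cdot)$ and $Q|_R$, which decides whether $\lambda$ is good. Here $B(y,\cdot)$ is a random linear map $V/\langle y\rangle\to\ker\lambda$, and $z_0$ is an independent random element of $\ker\lambda$. So with probability $1-o(1)$,
\[
B(y,V)=\ker\lambda\qquad\text{and}\qquad z_0\notin B(y,R).
\]
Assume that this holds and that $\lambda$ is good. Then $\dim X/\langle y\rangle=r-w+\dim T$ is even, so $b$ is non-degenerate on this space. Writing $\perp$ for orthogonality under $b$, we get $X\cap X^\perp=\langle y\rangle$ and $X+X^\perp=V$. Since $q(x+y)=q(x)+1$, every $z\in\ker\lambda$ has a unique vector $\psi(z)$ with
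\begin{equation}\label{eq:psi}
\psi(z)\in X^\perp,\qquad B(y,\psi(z))\in z+T,\qquad q(\psi(z))=0.
\end{equation}

If $T=0$, let $v_1=\psi(z_0)$. Otherwise $\ker B(y,\cdot)$ is a hyperplane of $X$, so the radical of $b$ on it has dimension two and contains $y$. In that case let $v_1$ be the unique non-zero vector in this radical with $q(v_1)=0$. In both cases $v_1\notin R$. Put $s=\lfloor w/2\rfloor$ and
\[
v_{j+1}=\psi(Q(v_j))\qquad(1\leq j<s).
\]

\textbf{Claim 1:} With probability $1-o(1)$, the elements $Q(y)$ and $B(v_i,v_j)$ span $W$, and no $x\neq0$ satisfies $B(x,v_j)=0$ for all $j$.

Reveal $Q(v_1),Q(v_2),\dots$ in turn. If $v_1,\dots,v_j$ are independent modulo $R$, then $Q(v_j)$ is uniform in $\ker\lambda$, given everything revealed before. The fibers of $\psi$ have size at most two, so $v_{j+1}\in R+\langle v_1,\dots,v_j\rangle$ has probability at most $2^{j+5-w}$. We may therefore assume that $v_1,\dots,v_s$ are independent modulo $R$.

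Apart from the coordinate $\lambda$, the map $B:\bigwedge^2V\to W$ has now been revealed only on $y\wedge V+\bigwedge^2R$. A functional outside $\langle\lambda\rangle$ thus vanishes on all $B(v_i,v_j)$ with probability $2^{-\binom s2}$, while $\lambda(Q(y))=1$. For $x\notin\langle y\rangle$, the elements $x\wedge v_j$ span at least $s-1$ dimensions modulo the revealed space. So all $B(x,v_j)$ vanish with probability at most $2^{-(w-1)(s-1)}$. Finally $B(y,v_2)\neq0$, because $v_2\in X^\perp\setminus\langle y\rangle$. A union bound proves the claim.

Assume the conclusion of Claim~1. In particular $Z(G_Q)=W$. Let $\Pi$ consist of one lift of $y$.

\textbf{Claim 2:} The vectors $v_j$ and all elements of $W$ are $(\Pi,3)$-definable.

The formula $\exists x\,([y,x]=z)$ defines $\ker\lambda$. The relation $b(x,x')=0$ is defined by
\[
\exists z\,\bigl([x,x']=z\wedge\exists x\,([y,x]=z)\bigr),
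\]
and $q(x)=0$ is defined in the same way with $x^2=z$. So the orthogonal space of a definable set is definable, and hence so are $R$ and $R_0$. The element $z_0$ is the only non-trivial square or the only non-trivial commutator arising from $R_0$, according to $\dim R_0$. This gives $T$, $X$, $X^\perp$ and $v_1$. If $v_j$ is definable, so is its square $Q(v_j)$, and then \eqref{eq:psi} defines $v_{j+1}$. By Claim~1, the definable elements $Q(y)$ and $B(v_i,v_j)$ generate $W$. This proves Claim~2.

Lemma~\ref{lem:identify}, with $M=W$ and $S$ a set of lifts of the $v_j$, now gives $\wl(G_Q)\leq3$.
\end{proof}

\begin{lem}\label{lem:exists}
Let $\lambda_1,\dots,\lambda_w$ be a basis of $W^*$. There is a constant $c>0$ such that, for each fixed $t$, none of $\lambda_1,\dots,\lambda_t$ is good with probability at most $(1-c)^t+o(1)$.
\end{lem}
\begin{proof}
We give the objects attached to $\lambda_i$ the index $i$. Reveal $q_1,\dots,q_t$. The functionals are admissible independently, each with probability at least some constant $c_1>0$. Let $I$ be the set of admissible indices and let $R_I$ be the sum of the corresponding radicals. Choose the vectors $y_i$ and reveal $Q$ on $R_I$. As $\dim R_I\leq3t$, with probability $1-o(1)$ the $y_i$ are linearly independent and $X_i\cap R_I=\langle y_i\rangle$ for all $i\in I$. Assume this.

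Let $\Lambda$ consist of the functionals in $\langle\lambda_{t+1},\dots,\lambda_w\rangle$ that vanish on $Q(R_I)$. Choose a complement $\Lambda'$ of $\Lambda$ in $W^*$ that contains $\lambda_1,\dots,\lambda_t$. Its dimension is bounded in terms of $t$. Reveal $\mu Q$ for all $\mu\in\Lambda'$. Let $V_i$ be the common kernel of the maps $\mu B(y_i,\cdot)$ with $\mu\in\Lambda'$ and $\mu(T_i)=0$. Then
\[
X_i=V_i\cap\bigcap_{\mu\in\Lambda}\ker\mu B(y_i,\cdot)\qquad\text{and}\qquad V_i\cap R_I=\langle y_i\rangle .
\]
For $i\in I$ and $\mu$ in a basis of $\Lambda$, the maps $\mu B(y_i,\cdot)$ are independent random functionals on $V/R_I$. Up to an event of probability $o(1)$, the spaces $X_i/\langle y_i\rangle$ are therefore independent random subspaces of the spaces $V_i/\langle y_i\rangle$, of codimension $\dim\Lambda$.

The corank of $b_i$ on $V_i$ is bounded in terms of $t$, while $\dim\Lambda\to\infty$. Choose a basis of such a random subspace one vector at a time. With probability $1-o(1)$ the vectors stay independent modulo the radical, and as long as they do, each new row of the Gram matrix is uniform. Hence the corank is at most one with probability at least $c_2-o(1)$, for an absolute constant $c_2>0$. The claim follows with $c=c_1c_2$.
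\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By the last two lemmas, $3$-WL fails to identify $G_Q$ with probability at most $(1-c)^t+o(1)$ for every fixed $t$. This probability is thus $o(1)$. By Theorem~\ref{thm:quoted}(3) and Theorem~\ref{thm:stability} with $k=\lfloor\delta m\rfloor$, almost all groups of order at most $n$ are of the kind considered in Lemma~\ref{lem:orbits}, with $m=\lfloor\log n\rfloor$. That lemma completes the proof.
\end{proof}

\section{WL-Refinement on Central Twists}\label{sec:twists}

We return to an arbitrary prime $p$ and fix $1\leq k\leq\delta m$. Call a group of order $p^m$ \textbf{balanced} if it satisfies \eqref{eq:balanced}. With $r=\dim V(G)$ and $w=\dim N(G)$ we then have $m/3-2\eps m\leq w\leq m/3+\eps m$. Call an event \textbf{negligible} if its probability is at most $p^{-\Omega(km^2)+O(m^2)}$.

\subsection{Random Twists}

\begin{dfn}
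A \textbf{frame} is a triple $(G,M,N)$ with $N\leq M\trianglelefteq G$, where $G$ is a $p$-group, $N$ is central, and $V=G/M$ and $N$ are elementary abelian. The \textbf{standard frame} of $G$ is $(G,\Phi(G),N(G))$. The \textbf{twist} of a frame by a bilinear map $\kappa:V\times V\to N$ has the same underlying sets and the multiplication $x*y=xy\,\kappa(xM,yM)$.
\end{dfn}

A twist is again a frame, since $\kappa$ is a central cocycle. Twisting changes neither $G/N$ nor any product with a factor from $M$. It multiplies the commutator $[x,y]$ by $\omega(x,y)$, where $\omega(x,y)=\kappa(x,y)-\kappa(y,x)$. If $\kappa$ is random, then $\omega$ is a random alternating map.

\begin{lem}\label{lem:twist}
Consider an isomorphism invariant property of frames. Suppose that for each balanced group it is negligible that a random twist of its standard frame lacks the property. Then the standard frames of all groups outside a $k$-rare family have the property.
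\end{lem}
\begin{proof}
Equip frames with ordered bases of $V$ and $N$. There are at most $\gnu(p^m)p^{O(m^2)}$ isomorphism types of such objects. On those with given $r$ and $w$, the additive group of bilinear maps $\F_p^r\times\F_p^r\to\F_p^w$ acts by twisting. In each orbit that contains the standard frame of a balanced group, only a negligible share of the members lacks the property. Now apply both parts of Theorem~\ref{thm:stability}.
\end{proof}

\begin{lem}\label{lem:breadth}
For all $G$ outside a $k$-rare family, the elements of breadth at most $m/100$ span a subspace of $V(G)$ of dimension less than $k$.
\end{lem}
\begin{proof}
Consider a random twist of a balanced group and fix $x_1,\dots,x_k$ that are independent in $V$. The subgroup $C_i=\{y\mid[x_i,y]\in N\}$ does not depend on the twist and has index at most $p^k$. Choose $r-2k$ elements $y_{il}\in C_i$ that are independent in $V/\langle x_1,\dots,x_k\rangle$. The wedges $x_i\wedge y_{il}$ are linearly independent, so the twisted commutators $[x_i,y_{il}]$ are independent and uniform in $N$.

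The map $[x_i,\cdot]$ is a homomorphism on $C_i$. If $x_i$ has breadth at most $m/100$, its $r-2k$ commutators therefore span at most $m/100$ dimensions. By \eqref{eq:rank} this happens for all $i$ with probability at most $p^{-km^2/10}$. There are at most $p^{km}$ choices for the $x_i$, so Lemma~\ref{lem:twist} applies.
\end{proof}

The next lemma is needed only to pass from $2$-groups to arbitrary groups.

\begin{lem}\label{lem:aut}
Let $p=2$. For all $G$ outside a $k$-rare family, $\dim[V(G),\Aut(G)]<k$.
\end{lem}
\begin{proof}
We first show that, outside a $k$-rare family, $\alpha-1$ has rank at most $\eps m$ on $V$ and on $N$ for every automorphism $\alpha$ of the standard frame. Fix lifts $x_1,\dots,x_r$ of a basis of $V$. Over all twists together, there are $2^{O(m^2)}$ possibilities for $\alpha|_M$ and the images $\alpha(x_i)$. Given these data, the equations $\alpha([x_i,x_j])=[\alpha(x_i),\alpha(x_j)]$ in the twisted group prescribe the values
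\[
\alpha(\omega(x_i,x_j))-\omega(\alpha(x_i),\alpha(x_j)).
\]
If one of the two ranks exceeds $\eps m$, then by Lemma~\ref{lem:fixed} they hold with probability $2^{-\Omega(m^3)}$. So Lemma~\ref{lem:twist} applies.

Now let $G$ be balanced with this property, and let $\alpha\in\Aut(G)$ and $x\in G$. Let $N_0$ be the fixed space of $\alpha$ on $N$. The subgroups $\{y\mid\alpha(y)\in yN\}$ and $\{y\mid[x,y]\in N_0\}$ both have index at most $2^{\eps m+k}$. For $y$ in their intersection,
\[
[\alpha(x),y]=[\alpha(x),\alpha(y)]=\alpha([x,y])=[x,y],
\]
so $y$ commutes with $x^{-1}\alpha(x)$. Hence $x^{-1}\alpha(x)$ has breadth at most $4\eps m\leq m/100$, and Lemma~\ref{lem:breadth} finishes the proof.
\end{proof}

\subsection{Defining the Frattini Subgroup}

The argument of Section~\ref{sec:three} needs a form that is almost non-degenerate, and a single form fails to be so far too often for our present purpose. We use a pencil of forms instead.

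\begin{lem}\label{lem:tensor}
Let $\beta:U\times U\to N$ be a random alternating map, where $u=\dim U$ and $w=\dim N$ lie between $m/4$ and $m$. Outside a negligible event the following hold.
\begin{enumerate}
\item For all $X,X'\leq U$ of dimension at least $m/200$, the functionals $\mu\in N^*$ for which $\mu\beta$ has rank at most $m/2000$ on $X\times X'$ span a space of dimension less than $k$.
\item There are $\lambda_1,\lambda_2,\lambda_3\in N^*$ whose forms $b_i=\lambda_i\beta$ satisfy the following for all $X,X'\leq U$.
\begin{enumerate}
\item If $X$ and $X'$ are orthogonal under $b_1$ and $b_2$, then $\dim X+\dim X'<u+k$.
\item If they are orthogonal under all three forms and $\dim X+\dim X'\geq u$, then one of them has dimension less than $k$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
For Part~1, shrink $X$ and $X'$ to subspaces of dimension $d=\lfloor m/400\rfloor$ with trivial intersection. By \eqref{eq:rank}, given $k$ independent functionals all have rank at most $d/4$ on these with probability at most $p^{-kd^2/2}$. There are $p^{O(m^2)}$ choices for the subspaces and functionals.

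For Part~2, let $X,X'$ and $X\cap X'$ have dimensions $d,d'$ and $i$. Orthogonality imposes $\nu=dd'-i(i+1)/2$ linear conditions on an alternating form. The number of such pairs is at most $64$ times $p$ to the power
\[
i(u-i)+(d-i)(u-d)+(d'-i)(u-d')=2\nu+i+(u-d-d')(d+d'-i).
\]
A violation of (a) can be shrunk so that $d+d'=u+k$, and then $d+d'-i\geq u/2$. Two random forms therefore violate (a) with probability at most $p^{-ku/2+O(m)}$. A violation of (b) can be shrunk so that $d+d'=u$ and $d,d'\geq k$. Then $\nu\geq(dd'-i)/2\geq ku/4-m$, so three random forms violate (b) with probability at most $p^{-ku/4+O(m)}$. A basis of $N^*$ provides $\lfloor w/3\rfloor$ independent triples, and it is negligible that all of them fail.
\end{proof}

\begin{lem}\label{lem:frattini}
There is a constant $a$ such that every $G$ outside a $k$-rare family has a tuple $\Pi$ of $O(k)$ parameters for which all elements of $\Phi(G)$ are $(\Pi,a)$-definable.
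\end{lem}
\begin{proof}
We may assume that $G$ is balanced. Write $M=\Phi(G)$ and $N=N(G)$.

Suppose first that $2k^2>\eps m$. By Corollary~\ref{cor:sims} we may assume that the Sims rank is less than $\max\{k,C_0\sqrt m\}=O(k)$. By Lemma~\ref{lem:relations}, some $O(k)$ elements generate a subgroup containing $G'$. With $k$ more elements it contains $M$, and we are done.

From now on let $2k^2\leq\eps m$. Modulo $N$, the group $M$ is generated by at most $k$ elements of the form $[x,y]$ or $x^p$. An element that commutes with $x$ and $y$ modulo $N$ centralizes $[x,y]$ and $x^p$. Conjugacy classes of $G/N$ have size at most $p^k$, so $K=C_G(M)$ has index at most $p^{2k^2}\leq p^{\eps m}$.

Let $U=K/(K\cap M)$ and $u=\dim U\geq r-\eps m$. As $K\cap M$ is central in $K$, commutation is an alternating map from $U\times U$ to $\{z\in Z(M)\mid z^p=1\}$. Write this space as $N\oplus N_1$, where $\dim N_1\leq k$, and let $\beta$ be the component in $N$. Twisting leaves $K$ and $N_1$ unchanged and adds the restriction of $\omega$ to $\beta$. By Lemma~\ref{lem:twist} we may therefore assume that, for some choice of $N_1$, the map $\beta$ satisfies Lemma~\ref{lem:tensor}. We also assume the conclusion of Lemma~\ref{lem:breadth}.

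The subgroups $M,N,K$ are definable, and so is $\beta$ once we take a basis of $N_1$ as parameters. Call an $\F_p$-valued function definable if all its level sets are. Each construction below is built from first order operations with boundedly many variables, so only the parameters need to be counted.

\textbf{Claim 1:} Any $\lambda\in N^*$ is definable with $O(k)$ further parameters.

Since $u>k$, some $y\in K$ has breadth greater than $m/100$. Then $\beta(y,\cdot)$ has rank at least $m/100-\eps m-k\geq m/200$. Let $X$ be its kernel, and let $X'$ be the orthogonal space of $X$ under $\lambda\beta$. We have $\dim X\geq u-w\geq m/4$ and $\dim X'\geq u-\dim X\geq m/200$.

Choose $y_1,\dots,y_{2000}\in X'$ at random and let $Y=\sum_j\beta(y_j,X)\leq\ker\lambda$. A functional of rank greater than $m/2000$ on $X\times X'$ vanishes on $Y$ with probability less than $p^{-m}$. So for some choice no such functional vanishes on $Y$. By Lemma~\ref{lem:tensor}(1), $Y$ then has codimension less than $k$ in $N$. Take as parameters $y$, the $y_j$ and a basis of $N$ modulo $Y$. Every coset of $Y$ is now definable, and Claim~1 follows.

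We apply Claim~1 to the functionals from Lemma~\ref{lem:tensor}(2). Let $R$ be the common radical of $b_1,b_2,b_3$ and put $\bar U=U/R$. By (a) we have $\dim R<k$. Every functional on $\bar U$ has the form $\sum_ib_i(v_i,\cdot)$ and can thus be defined with three parameters.

\textbf{Claim 2:} With $O(k)$ further parameters, some non-degenerate bilinear form $\theta$ on $\bar U$ is definable.

Regard $b_1,b_2$ as linear maps $\bar U\to\bar U^*$. By Kronecker's theorem~\cite[Section~4.3]{Ben91}, this pair is a direct sum of blocks of four kinds:
\begin{enumerate}
\item[(i)] $b_1$ is surjective with one-dimensional kernel,
\item[(ii)] $b_1$ is injective with one-dimensional cokernel,
\item[(iii)] $b_1$ is invertible,
\item[(iv)] $b_2$ is invertible and $b_2^{-1}b_1$ is nilpotent.
\end{enumerate}
Kinds (i) and (ii) occur equally often, say $j$ times. Let $X$ be the sum of the domains of the blocks of kind (i), and let $X'$ be the annihilator of $b_1X+b_2X$. Their preimages in $U$ have dimensions summing to at least $u+j$, so $j<k$ by (a). Add to $b_1$ a map of rank $j$ that acts within the sum of the blocks of kinds (i) and (ii) and makes $b_1$ invertible there. The resulting map $b_1'$ is definable with $6j$ parameters.

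The pair $(b_1',b_2)$ now splits into two parts with domains $\bar U_0$ and $\bar U_\infty$. On the first, $b_1'$ is invertible. The second is the sum of the blocks of kind (iv). Both domains are definable as limits of Wong sequences~\cite{Won74}. Indeed, iterating $X\mapsto b_2^{-1}(b_1'X)$ from $X=\bar U$ leads to $\bar U_0$, and iterating $X\mapsto(b_1')^{-1}(b_2X)$ from $X=0$ leads to $\bar U_\infty$. The map $\theta$ that equals $b_1'$ on $\bar U_0$ and $b_2$ on $\bar U_\infty$ is a definable isomorphism $\bar U\to\bar U^*$. This proves Claim~2.

\textbf{Claim 3:} With $2k$ further parameters, every vector of $\bar U$ is definable.

Take $k$ independent vectors of $\bar U$ as parameters and let $D$ be the subspace of definable vectors. It is invariant under the definable maps $\theta^{-1}b_i$. So the annihilator $D'$ of $\theta(D)$ is orthogonal to $D$ under all three forms, and $\dim D+\dim D'=\dim\bar U$. Applying (b) to the preimages in $U$ gives $\dim D'<k$. Hence $D$ has codimension less than $k$, and Claim~3 follows.

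It remains to remove the ambiguity caused by $R$. Since $|R|<p^k$, a union bound gives $y\in U$ such that $\beta(y,v)\neq0$ for all $v\in R$ with $\rk\beta(v,\cdot)\geq k$. Put
\[
R_1=\{v\in R\mid\beta(y,v)=0\},\qquad U_1=\{x\in U\mid\beta(y,x)=0,\ \beta(R_1,x)=0\}.
\]
Then $U_1$ is definable with the parameter $y$ and has dimension at least $u-w-k^2\geq m/4$. As $U_1\cap R\leq R_1$, the value $\beta(x,x')$ for $x,x'\in U_1$ depends only on the images of $x$ and $x'$ in $\bar U$. By Claim~3 all these values are definable. By Lemma~\ref{lem:tensor}(1) they span a subspace of $N$ of codimension less than $k$. Together with at most $2k$ further parameters they generate $M$.
\end{proof}

\section{The Distribution of the WL-Dimension}\label{sec:tail}

We now pass from the Frattini subgroup to the whole group, allowing an extension of small index at the same time.

\begin{lem}\label{lem:finish}
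Let $P=O_p(G)$ have order $p^m$ and index at most $2^k$, where $1\leq k\leq\delta m$. Suppose that $P$ is balanced, that it satisfies the conclusions of Lemmas~\ref{lem:breadth} and~\ref{lem:frattini}, and that $\dim[V(P),G]\leq k$. Then $\wl(G)=O(k)$.
\end{lem}
\begin{proof}
The subgroup $P$ consists of the elements whose normal closure is a $p$-group, so it is definable with boundedly many variables. Restricting quantifiers to $P$, we can define all elements of $\Phi(P)$ in $G$ with $O(k)$ parameters.

We next find a set $S$ of size $O(k)$ with $C_G(S)=Z(G)$. An element of $P$ of breadth greater than $m/100$ commutes with $100$ random elements of $P$ with probability less than $p^{-m}$. So there are $100$ elements whose centralizer in $P$ contains only elements of breadth at most $m/100$. By Lemma~\ref{lem:breadth} this centralizer contains $N(P)$ with index at most $p^{2k}$. In particular $\ell(Z(P)/N(P))\leq2k$, and $2k$ further elements reduce the centralizer to $Z(P)$. Adding at most $k$ generators of $G$ modulo $P$ reduces it to $P\cap Z(G)$. The centralizer in $G$ now contains $Z(G)$ with index at most $2^k$, so $k$ more elements complete $S$.

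Let $M$ be generated by $\Phi(P)$, $[P,G]$, $Z(P)$, $Z(G)$ and $S$. By the above and by assumption, it is generated by $\Phi(P)$ and $O(k)$ elements. We take these as parameters, so that every element of $M$ is definable. We have $G=MP$, and $P$ is central and elementary abelian modulo the normal subgroup $\Phi(P)[P,G]\leq M$. Hence $M$ contains $G'$ and all $p$-th powers. Lemma~\ref{lem:identify} applies.
\end{proof}

For the lower bounds we use the following consequence of known results.

\begin{lem}\label{lem:hard}
For every odd prime $p$ there is a constant $C_p'$ with the following property. For each $k\geq3$ there is a $p$-group $A$ with $\ell(A)\leq C_p'k$ such that $\wl(A\times P)>k$ for all groups $P$.
\end{lem}
\begin{proof}
Chen and Li~\cite[Proposition~3.1 and Theorem~3.3]{CL26} construct non-isomorphic $p$-groups $A\equiv_kA'$ of such an order. For $k\geq3$ the relation $\equiv_k$ is preserved by direct products~\cite[Section~6]{BS22}, so $A\times P\equiv_kA'\times P$. By the Krull-Remak-Schmidt theorem these groups are not isomorphic.
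\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptail}]
Apply Lemma~\ref{lem:finish} with $G=P$. Together with Theorem~\ref{thm:stability} and Lemmas~\ref{lem:breadth} and~\ref{lem:frattini}, it gives a constant $C_1$ such that the groups with $\wl(G)>C_1j$ are $j$-rare for $1\leq j\leq\delta m$. No group has dimension greater than $\max\{2,m\}$, so we may assume $C\leq k<m$. Then $j=\lfloor\min\{k/C_1,\delta m\}\rfloor$ is $\Omega(k)$, and the upper bound follows if $C$ is large.

For the lower bound take $A$ from Lemma~\ref{lem:hard}. The groups $A\times P$ with $\ell(P)=m-\ell(A)$ are non-isomorphic for non-isomorphic $P$. By Higman's bound there are at least $p^{\frac2{27}m^3-O(C_p'km^2)}$ of them. Now divide by the bound on $\gnu(p^m)$ from Theorem~\ref{thm:stability}.
\end{proof}

\begin{lem}\label{lem:sylow}
Let $m=\lfloor\log n\rfloor$. There are at most $2^{\frac2{27}m^3+O(m^2)}$ groups of order at most $n$. Those whose Sylow $2$-subgroups have order at most $2^{m-k}$ are $k$-rare.
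\end{lem}
\begin{proof}
Consider an order $2^e\prod_{p>2}p^{e_p}\leq n$ and put $l=m+1-e$. Then $\sum_{p>2}e_p\log p\leq l$ and $e_p\leq l/\log3$, so $\sum_{p>2}e_p^3\log p\leq l^3/2$. By Pyber's theorem and Theorem~\ref{thm:stability}, the logarithm of the number of groups of this order is at most
\[
\tfrac2{27}\bigl((m+1-l)^3+l^3/2\bigr)+O(m^2)\leq\tfrac2{27}m^3-\tfrac1{27}lm^2+O(m^2).
\]
Summing over at most $n$ orders proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $m=\lfloor\log n\rfloor$. Let $C_2\geq3$ be a constant to be chosen below, and let $1\leq j\leq\delta m/(2C_2)$. By Lemma~\ref{lem:sylow}, outside a $j$-rare family a Sylow $2$-subgroup $S$ of $G$ has order greater than $2^{m-j}$, and hence index at most $2^j$. By Zenkov's theorem, $P=O_2(G)$ then has index at most $2^{2j}$ in $S$ and at most $2^{3j}$ in $G$. In particular $|P|=2^{m'}$ with $m/2\leq m'\leq m$.

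A given $P$ arises in this way from at most $2^{O(jm^2)}$ groups $G$. Indeed, $S$ is obtained from $P$ by at most $2j$ extensions of index two, each specified by an automorphism and an element. There are $2^{O(j^3)}$ choices for the other Sylow subgroups. Pyber's theorem leaves $2^{O(m^2)}$ choices for $G$.

Apply Theorem~\ref{thm:stability} and Lemmas~\ref{lem:breadth}, \ref{lem:aut} and~\ref{lem:frattini} to groups of order $2^{m'}$, with the parameter $C_2j\leq\delta m'$. Their conclusions fail for at most $2^{\frac2{27}m^3-\Omega(C_2jm^2)+O(m^2)}$ groups $P$. The implied constants here and in the previous paragraph do not depend on $C_2$. So for a sufficiently large integer $C_2$, the groups $G$ belonging to these $P$ form a $j$-rare family. All other groups satisfy $\wl(G)=O(j)$ by Lemma~\ref{lem:finish}. The upper bound follows by rescaling, as in the proof of Theorem~\ref{thm:ptail}.

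For the lower bound take the $3$-group $A$ from Lemma~\ref{lem:hard}, and let $P$ range over the groups of order $2^{m-\lceil\log|A|\rceil}$. This is possible if $k\leq c\log n$ and $c$ is small. By Higman's bound we obtain $2^{\frac2{27}m^3-O(km^2)}$ groups $A\times P$ of order at most $n$ and dimension greater than $k$. Dividing by the total from Lemma~\ref{lem:sylow} gives the claim.
\end{proof}

\section{Conclusion}
Although no fixed WL-dimension suffices for all finite groups, dimension three suffices for almost all of them. Beyond a constant threshold, the share of groups that need dimension greater than $k$ is $2^{-\Theta(k\log^2n)}$. Up to the constant in the exponent, the most frequent way for a group to have high dimension is therefore to contain a small hard group as a direct factor.

Our results leave one value undecided: we do not know whether $2$-WL already identifies almost all groups. The proof of Theorem~\ref{thm:three} relies on equations in three variables, which the initial coloring of $2$-WL does not contain.

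We have also only treated prime power orders and all orders up to a bound. It would be interesting to know whether the dimension of a random group of order exactly $n$ is bounded in probability, uniformly in $n$. This would require an analysis of groups with several large Sylow subgroups acting on one another.

\end{document}
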